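\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newcommand{\C}{\mathcal C}
\newcommand{\Cf}{\mathcal C_f}
\newcommand{\D}{\mathcal D}
\newcommand{\s}{\mathcal S}
\newcommand{\Pow}{\mathcal P}
\newcommand{\m}{\mathbf m}
\newcommand{\X}{\mathbf X}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\ifiber}{ifiber}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Coproduct cubes and unbased calculus]{Coproduct cubes and the comparison of Taylor towers in an unbased setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Cf$ be the category of factorizations of a morphism $f:A\to B$ in a simplicial model category. Bauer, Johnson and McCarthy showed that the diagonal cross effects of functors on $\Cf$ are the cotriples of explicit adjoint pairs, and that the resulting tower $\{\Gamma_nF\}$ agrees with Goodwillie's tower $\{P_nF\}$ when $F$ takes values in spectra and commutes with realizations. We give a short proof of these results, with the same hypotheses and the same models. The cotriple comes from a multiplication on the interval, and the comparison comes from resolving a strongly cocartesian cube by cubes of coproducts. We also show that their further assertion, that $\Gamma_nF(A)\simeq P_nF(A)$ for every $F$, is false, and we prove a corrected form of it.
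\end{abstract}

\maketitle

\section{Introduction}

Goodwillie's calculus \cite{G2,G3} assigns to a homotopy functor $F$ a tower of approximations $P_nF$ that are polynomial in the sense of higher excision. An older notion of polynomial functor, due to Eilenberg and Mac Lane, asks only for the vanishing of a cross effect. Johnson and McCarthy \cite{JM} used cotriples to build a tower $\{\Gamma_nF\}$ adapted to this notion, for functors from a pointed category to an abelian one. Mauer-Oats \cite{MO} carried their construction over to based spaces and related it to Goodwillie's.

Bauer, Johnson and McCarthy \cite{BJM} removed the basepoint. They work on the category $\Cf$ of factorizations $A\to X\to B$ of a morphism in a simplicial model category. Their main result has two parts, the construction of the cotriple and the comparison of the towers, and we give a simpler proof of each. In the statements, $\D$ is a pointed simplicial model category, $\s$ is a category of spectra, and $\perp_m$ is the diagonal of the $m$th cross effect. Numbered references to \cite{BJM} follow the arXiv version.

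\medskip
\noindent\textbf{Theorem \ref{t:cotriple}} (\cite[3.8, 3.14, 3.17]{BJM}). \emph{The iterated fiber defines a cotriple $t$ on functors of $m$ variables from $\Cf$ to $\D$. Composing its coalgebra adjunction with the adjunction between diagonal and coproduct gives an adjoint pair whose cotriple is $\perp_m$.}

\medskip
\noindent\textbf{Theorem \ref{t:main}} (\cite[6.5, 6.8]{BJM}). \emph{If $F:\Cf\to\s$ commutes with realizations, then the towers $\{\Gamma_nF\}$ and $\{P_nF\}$ are weakly equivalent, and there are (co)fibration sequences}
\[
|\perp_{n+1}^{*+1}F|\to F\to P_nF .
\]

We use no result of \cite{BJM}, but we keep its outline: a composite adjunction, an extra degeneracy, a bar resolution, and a zigzag through $P_n\Gamma_nF$. The simplification is in the four steps that carry the work.
\begin{enumerate}
\item The iterated fiber is a limit weighted by the faces of a monoid, so the cotriple axioms are the monoid axioms. This replaces the reindexing of homotopy limits in \cite[\S3.2, Appendix A]{BJM}.
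\item By two-out-of-three, a degree $n$ functor takes \emph{every} $(n+1)$-cube of coproducts to a cartesian cube. This replaces the induction over cubes of cubes in \cite[4.3--4.10]{BJM}.
\item If all vertices of a strongly cocartesian cube are written as homotopy colimits over the \emph{same} poset, the bar resolution is a cube of coproducts in each degree. We therefore need neither the auxiliary cubes of \cite[4.11]{BJM} nor the supporting results \cite[2.3, 3.22]{BJM}.
\item The composite $\perp_{n+1}F\to F\to T_nF$ is null, and the counit splits on functors of the form $\perp_{n+1}F$. This gives $P_n\!\perp_{n+1}\!F\simeq\star$ without the theory of reduced multivariable functors from \cite[\S3]{G3}.
\end{enumerate}
We also do not use Goodwillie's theorem that $P_nF$ is $n$-excisive.

Several ingredients have precedents. The weights in (1) are those of Goodwillie's total fiber \cite[\S1]{G2}, which Mauer-Oats used for his cotriple, and the multiplication is the operation of \cite[3.12]{BJM}. Hess and Johnson obtain cotriples from general actions of a power set; see \cite{BBH} for an account and for the dual theory. Degree and excision are compared for additive or pointed sources in \cite{BGMN,Ar}. Cubes similar to those in (3) appear in Rezk's note \cite{Re}. The idea of showing that all maps in the telescope for $P_n$ are null is Goodwillie's.

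Theorem 6.9 of \cite{BJM} asserts in addition that $\Gamma_nF(A)\simeq P_nF(A)$ for every $F$. We do not reprove this, because it is false. We are not aware of an earlier counterexample.

\medskip
\noindent\textbf{Example \ref{e:counter}.} \emph{For $F(X)=\Sigma^\infty(\pi_0X)_+$ on unbased spaces and any $n\ge1$, the spectrum $\Gamma_nF(\emptyset)$ is contractible, while $P_nF(\emptyset)$ is the sphere spectrum.}

\medskip
Theorem \ref{t:initial} identifies $\Gamma_nF(A)$ for arbitrary $F$, by means of a left Kan extension as in \cite{MO}, and gives a condition under which it is $P_nF(A)$.

Section 2 fixes conventions, and Section 3 constructs the cotriples. Section 4 compares degree with excision. Section 5 defines the cotriple tower, and Section 6 compares it with Goodwillie's.

\section{Prerequisites}

This section records the setting and the standard facts about homotopy limits and cubes that we use.

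\subsection{Categories and functors}
Fix a simplicial model category $\C$ and a cofibration $f:A\to B$. As in \cite{BJM}, the objects of $\Cf$ are the factorizations $A\to X\to B$ of $f$ whose first map is a cofibration. They are the cofibrant objects of a simplicial model category with initial object $A$ and terminal object $B$. We form coproducts, tensors and homotopy colimits there. Thus $X\sqcup Y$ means $X\amalg_AY$, and it is a homotopy coproduct.

Let $\D$ be a pointed simplicial model category with zero object $\star$, and let $\s$ be a simplicial model category of spectra with functorial replacements. Functors from $\Cf^{\times m}$ to $\D$ are assumed to preserve weak equivalences and to take fibrant values. In a suitable universe they form a category $\Fun(\Cf^{\times m},\D)$.

Section 3 is strict. After it the target is $\s$, we suppress fibrant and cofibrant replacements, and we invert objectwise weak equivalences of functors. A natural transformation is \emph{null} if it then factors through $\star$.

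\subsection{Homotopy limits and colimits}
We use the Bousfield--Kan formulas \cite[Ch.~18]{H} and write $|X_\bullet|$ for $\hocolim_{\Delta^{op}}X_\bullet$. For a diagram $\chi:I\to\Cf$ there is a natural equivalence
\begin{equation}\label{e:BK}
\hocolim_I\chi\simeq\Big|[k]\mapsto\coprod_{i_0\to\dots\to i_k}\chi(i_0)\Big|.
\end{equation}
An augmented simplicial object with extra degeneracies realizes to its augmentation \cite[\S4.5]{Ri}. Since $\s$ is stable, finite homotopy limits in $\s$ commute with all homotopy colimits.

For $F:\Cf\to\s$ there is a canonical map $|F(X_\bullet)|\to F(|X_\bullet|)$, natural in $F$ and $X_\bullet$. With $I=\Delta^{op}$, it is the zigzag
\[
\hocolim_iF(X_i)\xleftarrow{\ \simeq\ }\hocolim_iF\big(\hocolim_{I/i}X_\bullet\big)\longrightarrow F\big(\hocolim_IX_\bullet\big).
\]
We say that $F$ \emph{commutes with realizations} if this map is always a weak equivalence. Such functors are closed under homotopy colimits and finite homotopy limits.

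\subsection{Cubes}
Let $\m=\{1,\dots,m\}$. For a finite set $U$, write $\Pow(U)$, $\Pow_0(U)$ and $\Pow_{\le1}(U)$ for the posets of all subsets, nonempty subsets, and subsets with at most one element. An \emph{$m$-cube} is a functor $\chi$ on $\Pow(\m)$.

The \emph{iterated fiber} of a cube in $\D$ is obtained by taking homotopy fibers in each of the $m$ directions, in any order. There is a natural fibration sequence \cite[\S1]{G2}
\begin{equation}\label{e:tfib}
\ifiber\chi\to\chi(\emptyset)\to\holim_{\Pow_0(\m)}\chi .
\end{equation}
The cube is \emph{cartesian} if the second map is a weak equivalence. In $\s$ this happens exactly when $\ifiber\chi\simeq\star$.

A cube in $\Cf$ is \emph{strongly cocartesian} if all its $2$-faces are homotopy pushouts. Pasting these squares shows that in this case
\begin{equation}\label{e:strong}
\hocolim_{\Pow_{\le1}(U)}\chi\xrightarrow{\ \simeq\ }\chi(U)\qquad\text{for all }U\subseteq\m;
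\end{equation}
see \cite[2.2]{G2} or \cite[6.1.1.15]{Lu}.

\section{Cross effects}

We write the iterated fiber as a weighted limit and read off the cotriple structure from the weight. Fix $m\ge1$.

\subsection{A formula for the iterated fiber}
Let $J$ be the nerve of the poset $0\to\frac12\leftarrow1$, an interval with two edges, based at $0$. The numerical minimum preserves the order of this poset in each variable. It makes $J$ a simplicial monoid with unit $1$ and absorbing element $0$. For $S\subseteq\m$ put
\[
W(S)=K_1\wedge\dots\wedge K_m\subseteq J^{\wedge m},\qquad
K_i=\begin{cases}J&\text{if }i\in S,\\ \{0,1\}&\text{if }i\notin S.\end{cases}
\]
Coordinatewise multiplication gives natural maps
\[
\mu:W(S)\wedge W(S')\to W(S\cup S').
\]
They are associative, and $W(\emptyset)=S^0$ is a unit for them.

Our model for the iterated fiber of a cube $\chi$ in $\D$ is the end
\[
\ifiber\chi=\int_{S\in\Pow(\m)}\hom_*(W(S),\chi(S)),
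\]
where $\hom_*$ is the pointed cotensor. For $m=1$ this is precisely the Bousfield--Kan homotopy limit of $\chi(\emptyset)\to\chi(\{1\})\leftarrow\star$. In general $W$ is a smash product of $m$ copies of $S^0\to J$, so the end is the $m$-fold iterate of that construction. Hence it is the model used in \cite{BJM}. On cubes of fibrant objects it is fibrant and homotopy invariant.

\begin{defn}
For $\X=(X_1,\dots,X_m)$ and $S\subseteq\m$, let $\X^S$ be obtained by replacing $X_i$ with $B$ for each $i\in S$. For $H:\Cf^{\times m}\to\D$ and $F:\Cf\to\D$ put
\begin{gather*}
tH(\X)=\ifiber\big(S\mapsto H(\X^S)\big),\\
\Delta^*H(X)=H(X,\dots,X),\qquad \sqcup_mF(\X)=F(X_1\sqcup\dots\sqcup X_m).
\end{gather*}
The \emph{$m$th cross effect} of $F$ is $cr_mF=t(\sqcup_mF)$, and $\perp_mF=\Delta^*cr_mF$.
\end{defn}

\subsection{$t$ and $\perp_m$ are cotriples}

\begin{thm}\label{t:cotriple}
The functor $t$ is a cotriple on $\Fun(\Cf^{\times m},\D)$. The forgetful functor $U^+$ on $t$-coalgebras is left adjoint to the cofree functor $t^+$, and $\Delta^*$ is left adjoint to $\sqcup_m$. The composite pair $(\Delta^*U^+,\,t^+\sqcup_m)$ defines a cotriple $(\perp_m,\delta,\epsilon)$ on $\Fun(\Cf,\D)$. Its counit is the projection to the initial vertex followed by the fold map:
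\[
\epsilon:\ \perp_mF(X)\to F(X\sqcup\dots\sqcup X)\to F(X).
\]
\end{thm}

\begin{proof}
Since $(\X^S)^{S'}=\X^{S\cup S'}$, a map $Z\to t^kH(\X)$ in $\D$ is the same as a family of maps
\[
\phi_{S_1,\dots,S_k}:Z\wedge W(S_1)\wedge\dots\wedge W(S_k)\to H(\X^{S_1\cup\dots\cup S_k})
\]
natural in each $S_j$. Define $\pi:t\to\mathrm{id}$ and $d:t\to tt$ by
\[
\pi\phi=\phi_\emptyset,\qquad (d\phi)_{S,S'}=\phi_{S\cup S'}\circ(Z\wedge\mu).
\]
As $\mu$ is associative, both composites $t\to ttt$ send $\phi$ to the family obtained by precomposing $\phi_{S\cup S'\cup S''}$ with the triple product. The two counit maps $tt\to t$ set $S=\emptyset$ and $S'=\emptyset$ respectively. As $\mu$ is unital, each sends $d\phi$ to $\phi$. So $t$ is a cotriple.

Every cotriple has a coalgebra adjunction $(U^+,t^+)$, with $U^+t^+=t$ and with the given counit \cite[VI.2]{Mac}. The coproduct $\Cf^{\times m}\to\Cf$ is left adjoint to the diagonal, with counit the fold map. Precomposition reverses adjunctions, so $\Delta^*$ is left adjoint to $\sqcup_m$. The composite adjunction has cotriple $\Delta^*t\,\sqcup_m={\perp_m}$ and the stated counit.
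\end{proof}

\section{Degree and excision}

From now on functors take values in $\s$, and we write $m=n+1$ with $n\ge0$. Both notions of polynomial functor will be tested against one class of cubes.

\begin{defn}
For morphisms $g_i:V_i\to V_i'$ in $\Cf$, the \emph{coproduct cube} $[g_1,\dots,g_m]$ is
\[
U\mapsto\coprod_{i\notin U}V_i\ \sqcup\ \coprod_{i\in U}V_i'.
\]
A functor $F$ is \emph{degree $n$} if $cr_mF\simeq\star$, that is, if $F[g_1,\dots,g_m]$ is cartesian whenever all the $g_i$ have target $B$. It is \emph{$n$-excisive relative to $A$} if this cube is cartesian whenever all the $g_i$ have source $A$. It is \emph{$n$-excisive} if it takes all strongly cocartesian $m$-cubes to cartesian cubes.
\end{defn}

Any coproduct of cubes, each of which depends on at most one coordinate, is a coproduct cube: collect the summands by coordinate and absorb the constant ones into $g_1$. Coproduct cubes are strongly cocartesian, because each $2$-face is a coproduct of squares having two parallel identity edges.

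\begin{prop}\label{p:degree}
The following conditions on $F:\Cf\to\s$ are equivalent:
\begin{enumerate}
\item $F$ is degree $n$;
\item $F$ is $n$-excisive relative to $A$;
\item $F$ takes every coproduct $m$-cube to a cartesian cube.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (3) implies (1) and (2). For the converses, fix $i$ and the maps $g_j$ with $j\ne i$, and put
\[
E(V)=\ifiber F\big(V\sqcup[g_1,\dots,\widehat{g_i},\dots,g_m]\big).
\]
The iterated fiber of $F[g_1,\dots,g_m]$ is the homotopy fiber of $E(g_i)$. So this cube is cartesian exactly when $E(g_i)$ is a weak equivalence. If $E$ takes all maps with target $B$, or all maps with source $A$, to weak equivalences, then by two-out-of-three it takes every map to a weak equivalence. Starting from (1) or (2), we can thus remove the restriction on $g_1$, then on $g_2$, and so on.
\end{proof}

\begin{prop}\label{p:excisive}
If $F:\Cf\to\s$ commutes with realizations, then $F$ is degree $n$ if and only if it is $n$-excisive.
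\end{prop}

\begin{proof}
An $n$-excisive functor is degree $n$ because coproduct cubes are strongly cocartesian. Conversely, let $F$ be degree $n$ and let $\chi$ be a strongly cocartesian $m$-cube. Consider the map of cubes
\[
\hocolim_{S\in\Pow_{\le1}(\m)}\chi(S\cap U)\longrightarrow\chi(U).
\]
Its source is obtained from $\hocolim_{\Pow_{\le1}(U)}\chi$ by attaching, for each $i\notin U$, a cylinder $\chi(\emptyset)\otimes\Delta^1$ along one end. So the map is a weak equivalence by \eqref{e:strong}. Now \eqref{e:BK} gives $\chi\simeq|\chi_\bullet|$, where
\[
\chi_k(U)=\coprod_{S_0\subseteq\dots\subseteq S_k\ \text{in}\ \Pow_{\le1}(\m)}\chi(S_0\cap U).
\]
The indexing set does not depend on $U$, and each summand depends on at most one coordinate of $U$. Hence $\chi_k$ is a coproduct cube, and Proposition \ref{p:degree} gives
\[
\ifiber F\chi\simeq\ifiber|F\chi_\bullet|\simeq|\ifiber F\chi_\bullet|\simeq\star.\qedhere
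\]
\end{proof}

\section{The cotriple tower}

We recall the definition of $\Gamma_nF$ and check the properties needed for the comparison. Write $\perp$ for $\perp_{n+1}$.

\begin{defn}
Let $\perp^{*+1}F\to F$ be the augmented simplicial object of the cotriple, with $\perp^{k+1}F$ in degree $k$. Define $\Gamma_nF$ by the cofibration sequence
\[
|\perp^{*+1}F|\to F\xrightarrow{\ \gamma_n\ }\Gamma_nF .
\]
\end{defn}

\begin{prop}\label{p:Gamma}
For every $F:\Cf\to\s$, the functor $\Gamma_nF$ is degree $n$. If $F$ commutes with realizations, so does $\Gamma_nF$.
\end{prop}

\begin{proof}
Let $R=t^+\sqcup_m$ be the right adjoint in Theorem \ref{t:cotriple}. The unit of the adjunction supplies extra degeneracies for $R(\perp^{*+1}F)\to RF$. Since $cr_m=U^+R$, it follows that $|cr_m(\perp^{*+1}F)|\to cr_mF$ is a weak equivalence. As $cr_m$ commutes with homotopy colimits of functors, $cr_m\Gamma_nF\simeq\star$.

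The functor $\perp F$ is a finite homotopy limit of functors of the form $X\mapsto F(X^{\sqcup a}\sqcup B^{\sqcup b})$. Realization commutes with coproducts and preserves constant objects up to equivalence. So if $F$ commutes with realizations, then so do $\perp F$, all the $\perp^kF$, and $\Gamma_nF$.
\end{proof}

If $G$ is degree $n$, then $\perp^{k+1}G\simeq\star$ for all $k\geq 0$, so $\gamma_n:G\to\Gamma_nG$ is a weak equivalence. A degree $n-1$ functor is degree $n$ by Proposition \ref{p:degree}, since a coproduct $(n+1)$-cube is a map of coproduct $n$-cubes. We obtain maps under $F$
\[
q_n:\Gamma_nF\longrightarrow\Gamma_n\Gamma_{n-1}F\xleftarrow{\ \simeq\ }\Gamma_{n-1}F ,
\]
which form the cotriple tower. The comparison below works for any maps $q_n$ under $F$, so it applies equally to those of \cite[5.8]{BJM}.

\section{Comparison with Goodwillie's tower}

We first recall Goodwillie's construction and prove the comparison theorem. We then examine the initial object for general $F$.

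\subsection{Goodwillie's construction}
For $X$ in $\Cf$ and a finite set $U$, let $X*U$ be the homotopy colimit over $\Pow_{\le1}(U)$ of the diagram with $X$ at $\emptyset$ and $B$ elsewhere. This fibrewise join is written $B\otimes_XU$ in \cite{BJM}. It consists of copies of the mapping cylinder of $X\to B$, indexed by $U$ and glued along $X$. Thus $X*\emptyset=X$, $X*\{i\}\simeq B$, and the cube $U\mapsto X*U$ is strongly cocartesian. Put
\[
\tau_F:F(X)\to T_nF(X)=\holim_{U\in\Pow_0(\m)}F(X*U),
\]
and, abbreviating $T_n$ to $T$,
\[
P_nF=\hocolim\big(F\xrightarrow{\tau_F}TF\xrightarrow{\tau_{TF}}T^2F\to\cdots\big).
\]
Restriction of homotopy limits gives the tower maps $P_n\to P_{n-1}$, which are natural transformations under the identity.

Both $T$ and $P_n$ commute with homotopy colimits of functors. If $G$ is $n$-excisive, then $\tau_G$ is a weak equivalence. Hence $TG$ is again $n$-excisive, and by induction $G\to P_nG$ is a weak equivalence.

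\subsection{The comparison theorem}

\begin{thm}\label{t:main}
For every $F:\Cf\to\s$, the right-hand map in
\[
\Gamma_nF\longrightarrow P_n\Gamma_nF\xleftarrow{\ P_n\gamma_n\ }P_nF
\]
is a weak equivalence. If $F$ commutes with realizations, so is the left-hand map. In that case the zigzags form an equivalence of towers under $F$, and
\[
|\perp_{n+1}^{*+1}F|\to F\to P_nF
\]
is a (co)fibration sequence.
\end{thm}

One further lemma is needed.

\begin{lem}\label{l:null}
For every $F:\Cf\to\s$, we have $P_n(\perp F)\simeq\star$.
\end{lem}

\begin{proof}
We first show that $\tau_F\epsilon_F:{\perp}F\to TF$ is null. Consider the coproduct cube
\[
\psi(U)=\coprod_{i\in\m}X*(U\cap\{i\}).
\]
The maps $X*\{i\}\to B$ give a weak equivalence from $\psi$ to the cube defining $\perp F(X)$, and it is the identity at $\emptyset$. The inclusions give a map of cubes $\psi(U)\to X*U$, and it is the fold map at $\emptyset$. We obtain a commutative diagram, natural in $X$:
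\[
\xymatrix{
\ifiber F\psi\ar[r]\ar[d]_{\simeq}&F(\psi(\emptyset))\ar[r]\ar[d]&\holim_{\Pow_0(\m)}F\psi\ar[d]\\
\perp F(X)\ar[r]^{\epsilon_F}&F(X)\ar[r]^{\tau_F}&TF(X).}
\]
The top row is the fibration sequence \eqref{e:tfib}, so the bottom composite is null.

Apply this with $\perp F$ in place of $F$. The cotriple identity $\epsilon_{\perp F}\delta_F=\mathrm{id}$ shows that $\tau_{\perp F}=\tau_{\perp F}\,\epsilon_{\perp F}\,\delta_F$ is null.

Finally, we claim that if $\tau_G$ is null, then so is $\tau_{TG}$. Take the homotopy colimit over $\Pow_{\le1}(U)\times\Pow_{\le1}(V)$ of the diagram with $X$ at $(\emptyset,\emptyset)$ and $B$ elsewhere. Since both posets are contractible, it maps by natural weak equivalences to $(X*U)*V$ and to $(X*V)*U$. Now
\[
T^2G(X)=\holim_{U,V\in\Pow_0(\m)}G((X*U)*V),
\]
and $\tau_{TG}$ and $T(\tau_G)$ are the maps into this limit from the faces $U=\emptyset$ and $V=\emptyset$ respectively. Exchanging $U$ and $V$ therefore identifies them up to equivalence. The map $T(\tau_G)$ is null, because $T$ preserves weak equivalences and $\star$. This proves the claim.

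Thus every map in the telescope defining $P_n(\perp F)$ is null, and the telescope is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:null}, the fiber of $P_n\gamma_n$ is
\[
P_n|\perp^{*+1}F|\simeq|P_n(\perp^{*+1}F)|\simeq\star .
\]
If $F$ commutes with realizations, then $\Gamma_nF$ is $n$-excisive by Propositions \ref{p:Gamma} and \ref{p:excisive}. So $\Gamma_nF\to P_n\Gamma_nF$ is a weak equivalence.

The zigzag lies under $F$ by naturality, so it converts the cofibration sequence defining $\Gamma_nF$ into the stated one. Again by naturality, it is a zigzag of towers when the middle terms are joined by the composites $P_n\Gamma_nF\to P_n\Gamma_{n-1}F\to P_{n-1}\Gamma_{n-1}F$.
\end{proof}

\subsection{The value at the initial object}
Without a hypothesis on realizations, the towers can differ even at $A$.

\begin{ex}\label{e:counter}
Let $\C$ be spaces or simplicial sets, let $f$ be the map from $\emptyset$ to a point, and let $n\ge1$. Put $F(X)=\Sigma^\infty(\pi_0X)_+$, and write $\mathbb S=F(\mathrm{pt})$ for the sphere spectrum.

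The functor $F$ takes coproducts to wedges. So $F[g_1,\dots,g_{n+1}]$ is a wedge of cubes, each of which is constant in some direction, and it is cartesian. Hence $F$ is degree $n$, and
\[
\Gamma_nF(\emptyset)\simeq F(\emptyset)\simeq\star .
\]
On the other hand, $X*U$ is now the ordinary join. It is nonempty if $U$ is nonempty, and connected if both $X$ and $U$ are nonempty. For $k\ge2$, all the spaces $X*U_1*\dots*U_k$ that occur in $T^kF(X)$ are therefore connected. So $T^kF(X)\to T^kF(\mathrm{pt})\simeq\mathbb S$ is a weak equivalence for every $X$, and
\[
P_nF(\emptyset)\simeq\mathbb S .
\]
\end{ex}

This contradicts Theorem 6.9 of \cite{BJM}, and also Theorem 6.13(2) and Proposition B.1 there. The step that fails is the equivalence $cr_{n+1}T_nF\simeq T_ncr_{n+1}F$ in the proof of \cite[Lemma 6.11]{BJM}. The homotopy limits commute, but the join does not preserve coproducts over $A$. In the example, $T_1F$ is $\star$ on the empty space and $\mathbb S$ on all others. Thus $cr_2T_1F(\emptyset,\emptyset)\simeq\Omega\mathbb S$, although $cr_2F\simeq\star$.

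To state what does hold, define a functor on simplicial sets by $F_B(K)=F(B\otimes K)$. The tensor is taken in $\Cf$, so $B\otimes\emptyset=A$. Following \cite{MO}, let $LF_B$ be the homotopy left Kan extension of $F_B$ from finite sets:
\[
LF_B(K)=\Big|[k]\mapsto\bigvee_{U_0\to\dots\to U_k}F_B(U_0)\wedge(K^{U_k})_+\Big| ,
\]
where the $U_j$ range over a skeleton of the category of finite sets. The functor $LF_B$ preserves weak equivalences and commutes with realizations, because each finite power $K\mapsto K^U$ does. On finite sets the augmentation $LF_B\to F_B$ is a natural weak equivalence, by an extra degeneracy.

\begin{thm}\label{t:initial}
For every $F:\Cf\to\s$,
\[
\Gamma_nF(A)\simeq P_n(LF_B)(\emptyset)\qquad\text{and}\qquad P_nF(A)\simeq P_n(F_B)(\emptyset).
\]
In particular, $\Gamma_nF(A)\simeq P_nF(A)$ if $F$ commutes with the realization of $[k]\mapsto B\otimes K_k$ for every finite simplicial set $K$.
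\end{thm}

\begin{proof}
The functor $K\mapsto B\otimes K$ preserves colimits, tensors and the terminal object. Precomposition with it therefore commutes with the cotriple $\perp$ and with $(T,\tau)$. Hence $\Gamma_nF(A)\simeq\Gamma_nF_B(\emptyset)$ and $P_nF(A)\simeq P_nF_B(\emptyset)$.

For a functor $G$ on simplicial sets, the construction of $\Gamma_nG(\emptyset)$ uses only the restriction of $G$ to finite sets. Together with Theorem \ref{t:main}, this gives
\[
\Gamma_nF_B(\emptyset)\simeq\Gamma_n(LF_B)(\emptyset)\simeq P_n(LF_B)(\emptyset).
\]
Under the last hypothesis we have
\[
LF_B(K)\simeq|LF_B(K_\bullet)|\simeq|F_B(K_\bullet)|\simeq F_B(K),
\]
naturally in finite $K$. The construction of $P_nG(\emptyset)$ uses only the restriction of $G$ to finite simplicial sets, so the last assertion follows.
\end{proof}

\begin{rem}
The failure in Example \ref{e:counter} does not depend on $A$ being empty. Let $f$ be the inclusion $S^{d-1}\to D^d$, and let $F(X)$ be the Eilenberg--Mac Lane spectrum of $H_d(X,A)$. Again $F$ takes coproducts to wedges, so $\Gamma_nF(A)\simeq\star$ for $n\ge1$. But $F_B(K)$ is the Eilenberg--Mac Lane spectrum of $H_0(K)$, so the same calculation gives $P_nF(A)\simeq H\mathbb Z$.
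\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar} G. Arone, \emph{Polynomial functors from free groups to a stable $\infty$-category}, arXiv:2504.04114.

\bibitem{BGMN} C. Barwick, S. Glasman, A. Mathew and T. Nikolaus, \emph{$K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem{BBH} K. Bauer, R. Brooks, K. Hess, B. Johnson, J. Rasmusen and B. Schreiner, \emph{Constructing monads from cubical diagrams and homotopy colimits}, arXiv:2403.01724.

\bibitem{BJM} K. Bauer, B. Johnson and R. McCarthy, \emph{Cross effects and calculus in an unbased setting}, with an appendix by R. Eldred, Trans. Amer. Math. Soc. \textbf{367} (2015), 6671--6718; arXiv:1101.1025.

\bibitem{G2} T. Goodwillie, \emph{Calculus II: Analytic functors}, $K$-Theory \textbf{5} (1991/92), 295--332.

\bibitem{G3} T. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem{H} P. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

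\bibitem{JM} B. Johnson and R. McCarthy, \emph{Deriving calculus with cotriples}, Trans. Amer. Math. Soc. \textbf{356} (2004), 757--803.

\bibitem{Lu} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{Mac} S. Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem{MO} A. Mauer-Oats, \emph{Algebraic Goodwillie calculus and a cotriple model for the remainder}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1869--1895; arXiv:math/0212095.

\bibitem{Re} C. Rezk, \emph{A streamlined proof of Goodwillie's $n$-excisive approximation}, arXiv:0812.1324.

\bibitem{Ri} E. Riehl, \emph{Categorical homotopy theory}, Cambridge Univ. Press, 2014.

\end{thebibliography}

\end{document}
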